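\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\co}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Which Multiple Polylogarithms at One-Half Evaluate?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32; Secondary 11G55, 17B01}
\keywords{Multiple polylogarithms, unit Euler sums, H\"older convolution,
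irreducibility, motivic periods.}

\begin{abstract}
Several infinite families of multiple polylogarithms at $1/2$, or
equivalently of unit Euler sums, are known to be polynomials in classical
polylogarithms. We prove that for the motivic lifts of these numbers there
are no others in any weight $k\ge8$, even when polylogarithms at arbitrary
algebraic points are admitted. Of the $2^{k-1}$ sums of weight $k$, exactly
$k+4$ evaluate if $k$ is odd, and exactly $k+5$ if $k$ is even. We also
exhibit irreducible sums of every depth, show that the depth needed for a
typical sum is proportional to its weight, and determine the periodic strings
for which this depth stays bounded.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the nested sums
\begin{equation}\label{delta}
 \delta(s_1,\dots,s_d):=\sum_{n_1>\dots>n_d>0}
 \frac{2^{-n_1}}{n_1^{s_1}\cdots n_d^{s_d}},
\end{equation}
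of \emph{depth} $d$ and \emph{weight} $k=s_1+\dots+s_d$, in which the $s_j$
are positive integers. They are the case $b_1=\dots=b_d=2$ of the multiple
polylogarithms
\begin{equation}\label{lambda}
 \lambda\binom{s_1,\dots,s_d}{b_1,\dots,b_d}
 :=\sum_{\nu_1,\dots,\nu_d\ge1}\ \prod_{j=1}^d
 b_j^{-\nu_j}(\nu_j+\dots+\nu_d)^{-s_j}
\end{equation}
of Borwein, Bradley, Broadhurst and Lison\v ek \cite{BBBL}. Those authors
showed that every multiple zeta value (MZV) is a sum of $\delta$-values. They
also showed that, up to sign, the $\delta$-values are exactly the convergent
\emph{unit Euler sums} with arguments $\pm1$, that is, the sums
\eqref{lambda} with all $s_j=1$ and all $b_j=\pm1$.

The basic question of \cite[\S3]{BBBL} is which sums \emph{reduce} to sums of
lower depth, and above all which sums \emph{evaluate} in terms of sums of
depth one. For $\delta$-values, the work of \cite{BBB,BBBL} and of Bowman and
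Bradley \cite{BB} supplies evaluations for the strings below. As usual
$\{U\}^n$ stands for $n$ copies of $U$.
\begin{align}
 &(k),\qquad (\{1\}^k),\qquad (\{1\}^m,2,\{1\}^n),\qquad (1,2n-1);\label{A}\\
 &(\{2\}^n),\qquad (1,\{2\}^n);\label{B}\\
 &(\{3,1\}^n),\qquad (1,\{3,1\}^n),\qquad (1,1,\{3,1\}^n),\qquad
   (2,1,\{3,1\}^n);\label{Cc}\\
 &(\{1,3\}^n),\qquad (1,\{1,3\}^n),\qquad (2,\{1,3\}^n),\qquad
   (3,\{1,3\}^n).\label{D}
\end{align}
In low weight there are more. Every $\delta$-value of weight at most $5$
evaluates; see Zlobin's tables \cite{Zl}. In weight $6$, Charlton, Gangl and
Radchenko \cite{CGR} found evaluations which involve polylogarithms at the
unexpected points $-1/2$ and $-1/8$. A convincing proof that a sum does not
evaluate must therefore allow arbitrary algebraic arguments.

Our main result, Theorem~\ref{main}, is that from weight $8$ on the list
\eqref{A}--\eqref{D} is complete in this strong sense. The method also reaches
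arbitrary depth (Section~\ref{Sdepth}). To give two samples,
$\delta(5,\{4\}^n)$ is not a polynomial in multiple polylogarithms of depth at
most $n$ with algebraic arguments; and the depth needed to express
$\delta(\{U\}^n)$ tends to infinity with $n$ unless $U$ is a repetition of
$(1)$, $(2)$, $(1,3)$ or Zagier's string $(3,1)$.

The scope of these statements should be made clear. The evaluations are
identities between real numbers. The negative results are theorems about the
\emph{motivic lifts} of the sums. They exclude any formula that could be
derived from shuffles, stuffles, duality, H\"older convolution or algebraic
changes of variable, and they would hold for the real numbers themselves under
Grothendieck's period conjecture. We do not prove that any particular real
number is irreducible, and we do not settle the corresponding questions for
MZVs.

We use the derivations of Goncharov \cite{Go2} and Brown \cite{Br}. Glanois
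\cite{Gl,Gl2} used the derivation attached to $\log2$ to decide when an
alternating sum is an MZV, and Xu and Zhao \cite{XZ} have pursued
classification problems of that kind. Our starting point is that at the point
$1/2$ this derivation merely deletes the first letter of an iterated integral.
Its commutators with the other derivations then also act only at the beginning
of the word. As a result, an obstruction found in one short word applies to
every word which contains it.

Sections~\ref{Sdef} and~\ref{Sred} fix notation and recall what we need about
motivic lifts. Section~\ref{Smult} establishes the principle just described.
Section~\ref{Seval} gives short proofs of the evaluations, in motivic form,
and Sections~\ref{Sclass} and~\ref{Sdepth} contain the main results.

\section{Definitions and Examples}\label{Sdef}

Put $\omega_c:=dt/(t-c)$. For a word $w=c_1\cdots c_k$ whose letters are
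complex numbers, write
\[
 I(a;w;b):=\int_a^b\omega_{c_1}\cdots\omega_{c_k}.
\]
As in \cite{BBBL}, the first letter belongs to the outermost integration.
Divergent integrals are regularized in the usual way, with tangent vectors
$\pm1$ at the endpoints. The sum \eqref{lambda} equals
$(-1)^dI(0;0^{s_1-1}b_1\cdots0^{s_d-1}b_d;1)$. For a word $w$ in the letters
$0$ and $1$ we abbreviate $I(w):=I(0;w;\frac12)$, so that
\begin{equation}\label{word}
 \delta(s_1,\dots,s_d)=(-1)^dI(0^{s_1-1}1\cdots0^{s_d-1}1),
 \qquad I(0)=I(1)=-\log2.
\end{equation}
Thus strings of weight $k$ correspond to words of length $k$ ending in $1$.

A \emph{factor} of a word is a block of consecutive letters. A \emph{window}
is a factor of length $4$, and a window is \emph{odd} if it contains an odd
number of $1$'s.

\begin{example}\label{even}
In a word with no odd window, any three consecutive letters determine the
rest. These words are therefore the factors of the periodic words
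$0^\infty$, $1^\infty$, $(01)^\infty$ and $(0011)^\infty$. Those which end in
$1$ correspond to $(\{1\}^k)$ and to the strings \eqref{B}--\eqref{D}.
\end{example}

\begin{example}
The strings \eqref{A} have the words $0^{k-1}1$, $1^k$, $1^m01^{n+1}$ and
$10^{2n-2}1$.
\end{example}

We identify words in $0,1$ with monomials in two non-commuting variables
$x,y$; for instance $001=xxy$. The coefficient of $w$ in a polynomial $\eta$
is written $\co\eta w$, and a bar denotes the interchange of $x$ and $y$.
Recall that the coefficients of a Lie polynomial at a word and at its reversal
agree up to sign.

\section{Reductions}\label{Sred}

\subsection{Motivic Lifts}
Let $K\subset\C$ be a number field. We use the following standard facts about
periods of mixed Tate motives over $K$. For (M1) and (M2) see \cite{DG},
\cite[Theorem~1.2]{Go2} and \cite{Br,Br2}; for (M3) see \cite{De} and
\cite[\S2]{Gl}.

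\smallskip
\textbf{(M1)} The iterated integrals $I(a;w;b)$ with letters and endpoints in
$K$ lift to elements of a commutative $\Q$-algebra $\HH_K$, graded by weight,
which has a period homomorphism to $\C$. The lifts satisfy the shuffle
formula, the formula for composition of paths, and the formula for an affine
change of variable. If $K\subset K'$, then $\HH_K\subset\HH_{K'}$.

\smallskip
\textbf{(M2)} There is a graded Lie algebra $\fg=\bigoplus_{n\ge1}\fg_n$ of
derivations of $\HH_K$, all of which annihilate the lift of $2\pi i$. An
element $\partial\in\fg_n$ takes rational values on iterated integrals of
length $n$, and
\begin{equation}\label{gonch}
 \partial I(a;w;b)=\sum_{\substack{w=puq\\ |u|=n}}
 \bigl(\partial I(a';u;b')\bigr)\,I(a;pq;b).
\end{equation}
Here $a'$ is the first letter of $q$ (or $a$, if $q$ is empty) and $b'$ is the
last letter of $p$ (or $b$, if $p$ is empty). In particular, $\partial$
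annihilates every product of iterated integrals of lengths less than $n$.

\smallskip
\textbf{(M3)} The lifts of the alternating Euler sums span a subalgebra $\HH$,
which contains every $I(w)$. There is an isomorphism
\[
 \HH\cong\Q\langle f_1,f_3,f_5,\dots\rangle\otimes\Q[f_2],
\]
the first factor having the shuffle product, which sends $\log 2$ to $f_1$ and
$\zeta(n)$ to $f_n$ for $n=2,3,5,7,\dots$. For every $K$, the restrictions to
$\HH$ of the elements of $\fg$ form the Lie algebra generated by the operators
which delete an initial letter $f_n$, with $n$ odd.

\smallskip
From now on the symbols $I$, $\delta$, $\lambda$, $\zeta$, $\log$ and $2\pi i$
denote motivic lifts. The field $K$ is always taken large enough to contain the
finitely many algebraic numbers under discussion.

\subsection{An Obstruction to Reducibility}
Define the \emph{absolute depth} of a $\delta$-value to be the least $d$ for
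which it is a polynomial, with rational coefficients, in $2\pi i$, logarithms
of algebraic numbers, and sums \eqref{lambda} of depth at most $d$ with
algebraic $b_j$. The value \emph{evaluates} if its absolute depth is at most
one. It is \emph{irreducible} if its absolute depth equals its depth. Put
\[
 \fa_1:=\bigoplus_{n\ge2}\fg_n,\qquad \fa_{d+1}:=[\fa_1,\fa_d].
\]
These are ideals of $\fg$. The next lemma is the easy direction of Goncharov's
depth conjecture \cite{Go1}.

\begin{lemma}\label{obstr}
A value of absolute depth at most $d$ is annihilated by $\fa_{d+1}$.
\end{lemma}

\begin{proof}
Let $\partial\in\fg_n$ with $n\ge2$. Then $\partial$ annihilates logarithms,
and hence also $I(a';0^n;b')=I(a';0;b')^n/n!$. So each nonzero term of
\eqref{gonch} removes at least one nonzero letter. A sum of depth at most $d$
is therefore annihilated by any product of $d+1$ elements of $\fa_1$, and so
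by $\fa_{d+1}$. Since $\fa_{d+1}$ consists of derivations, the same holds for
polynomials in such sums, logarithms and $2\pi i$.
\end{proof}

\section{The H\"older Convolution and Multipliers}\label{Smult}

\subsection{The Generating Series}
Let $L:=\sum_wI(w)\,w$, the sum being over all words in $0$ and $1$. For
$\partial\in\fg_n$ put
\[
 P_\partial:=\sum_{|u|=n}\bigl(\partial I(u)\bigr)\,u .
\]
This is a Lie polynomial, because $\partial$ annihilates the shuffle products
of weight $n$.

\begin{lemma}\label{oper}
Let $P=P_\partial$, and let $D$ be the derivation with $Dx=0$ and
$Dy=[y,P-\bar P]$. Then, with $\partial$ acting on the coefficients of $L$ and
$D$ on the words,
\begin{equation}\label{action}
 \partial L=PL+DL .
\end{equation}
\end{lemma}

\begin{proof}
Split the path from $0$ to $1$ at $1/2$ and apply $t\mapsto1-t$ to the second
half. This is the H\"older convolution of \cite[\S7]{BBBL}, and modulo
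products it reads $I(0;u;1)\equiv I(u)-I(\bar u)$. Set $P_0:=0$, $P_{1/2}:=P$
and $P_1:=P-\bar P$. By composition of paths,
\[
 \partial I(a';u;b')=\co{P_{b'}-P_{a'}}u
 \qquad\text{for }a',b'\in\{0,\tfrac12,1\}.
\]
So \eqref{gonch} says that $\partial L$ is obtained from $L$ by summing three
kinds of insertion into each word: $P$ at the front, $P_1$ after a letter $y$,
and $-P_1$ before a letter $y$. This is \eqref{action}.
\end{proof}

If $\partial L=\eta L$ for a homogeneous polynomial $\eta$, we call $\eta$ the
\emph{multiplier} of $\partial$. Let $\fm_d$ be the set of multipliers of
elements of $\fa_d$. Suppose that $\partial'$ has the multiplier $\eta$ and
that $\partial$ is as in Lemma~\ref{oper}. Operations on coefficients commute
with operations on words, so
\begin{equation}\label{comm}
 [\partial',\partial]\,L=\bigl([P,\eta]+D\eta\bigr)L .
\end{equation}
In the same way, if $\partial$ and $\partial'$ both have multipliers, then the
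commutator of these is the multiplier of $[\partial',\partial]$. Hence
$[\fm_d,\fm_e]\subset\fm_{d+e}$.

\subsection{Three Multipliers}
By (M3) we may choose $\partial_1\in\fg_1$ with $\partial_1\log2=-1$ and
$\partial_3\in\fg_3$ with $\partial_3\zeta(3)=-8$. For $\partial_1$ we have
$P=\bar P=x+y$. Thus $\partial_1$ has the multiplier
\[
 z:=x+y,
\]
which is to say that
\begin{equation}\label{strip}
 \partial_1I(0v)=\partial_1I(1v)=I(v).
\end{equation}

Modulo products, $\delta(3)\equiv\frac78\zeta(3)$; a motivic proof of this
classical formula is in \cite{DW}. The H\"older convolution then gives
$\delta(2,1)\equiv\frac18\zeta(3)$. A Lie polynomial of degree $3$ is
determined by its coefficients at $001$ and $011$, so for $\partial_3$ we have
\[
 P=7[x,[x,y]]-[y,[y,x]].
\]
Let $\DD:=\ad_P+D$ be the corresponding derivation in \eqref{comm}. Then
$\DD x=[P,x]$ and $\DD y=[\bar P,y]$, so $\DD$ commutes with the bar.
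Explicitly,
\begin{equation}\label{DD}
 \DD x=-7\ad_x^3y-h,\qquad \DD y=-7\ad_y^3x+h,
\end{equation}
where
\[
 h:=[y,[x,[x,y]]]=-[x,[y,[y,x]]]=2xyxy-2yxyx+yyxx-xxyy .
\]
Adding the two equations \eqref{DD} gives $\DD z=-7\tau$, where
\begin{equation}\label{tau}
\begin{split}
 \tau:=\ad_x^3y+\ad_y^3x={}&xxxy-3xxyx+3xyxx-yxxx\\
 &+yyyx-3yyxy+3yxyy-xyyy .
\end{split}
\end{equation}
The words which occur in $\tau$ are precisely the odd windows. By
\eqref{comm}, $-7\tau$ is the multiplier of $[\partial_1,\partial_3]$. Taking
further commutators with $\partial_1$ and $\partial_3$, we find that
\begin{equation}\label{mults}
 \tau_j:=\ad_z^j\tau\in\fm_1\quad(j\ge0),\qquad \rho:=\DD\tau\in\fm_2 .
\end{equation}
All of these are Lie polynomials, and all are invariant under the bar.

\subsection{Passing to Factors}

\begin{theorem}\label{hered}
Suppose that $I(w)$ is annihilated by an ideal $\fa$ of $\fg$, and let $\eta$
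be the multiplier of an element of $\fa$. Then $\co\eta u=0$ for every factor
$u$ of $w$.
\end{theorem}

\begin{proof}
Write $w=puv$, where we may assume that $|u|=\deg\eta$. As $\fa$ is an ideal,
the space which it annihilates is stable under $\partial_1$. By \eqref{strip}
this space contains $I(uv)$. If $\partial\in\fa$ has the multiplier $\eta$,
then
\[
 0=\partial I(uv)=\co\eta u\,I(v).
\]
Finally $I(v)\ne0$, since $\partial_1^{|v|}I(v)=1$.
\end{proof}

The converse of duality, conjectured in \cite[\S6.2]{BBBL}, says that two MZVs
are equal only if their strings are equal or dual. Its analogue for the lifts
of $\delta$-values follows at once from \eqref{strip}.

\begin{theorem}\label{quot}
Two $\delta$-values with different strings are never rational multiples of
one another.
\end{theorem}

\begin{proof}
Let $I(w)=cI(w')$, where $w\ne w'$ both end in $1$. The two words have the
same length $k$, and applying $\partial_1^k$ gives $c=1$. If $v$ is their
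longest common suffix, then \eqref{strip} gives $I(0v)=I(1v)$. By
\eqref{word}, the periods of the two sides have opposite signs.
\end{proof}

\section{Evaluations}\label{Seval}

\begin{theorem}\label{zeta}
For a word $w$ in $0$ and $1$, the following are equivalent.
\begin{enumerate}
\item $I(w)$ is a polynomial in $\log2$ and multiple zeta values.
\item The word $w$ has no odd window.
\item $I(w)$ is a polynomial in $\log2$ and $\zeta(2),\zeta(3),\zeta(5),\dots$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1). Assume (1). By \eqref{gonch}, the algebra of MZVs is
stable under $\fg$ and is annihilated by $\partial_1$. The algebra generated by
$\log2$ and the MZVs is therefore stable under $\fg$, so its annihilator is an
ideal, and this ideal contains $[\partial_1,\partial_3]$. Theorem~\ref{hered}
with $\eta=\tau$ gives (2).

Now assume (2), and refer to Example~\ref{even}. For constant words,
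$I(w)=(-\log2)^k/k!$. To treat the factors of $(01)^\infty$, put
\[
 E:=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
 F:=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad M:=L(tE,tF).
\]
The nonzero Taylor coefficients of the entries of $M$ are exactly the $I(w)$
in question. Let $\partial\in\fg_n$ with $n$ odd. Then $P_\partial(E,F)=pE+qF$
for some rationals $p,q$, and $\bar P_\partial(E,F)=pF+qE$. Under our
substitution, $Dy$ becomes $(q-p)t^{n+1}[E,F]$, so that $D$ becomes the
commutator with $(q-p)t^nE$. Lemma~\ref{oper} yields
\[
 \partial M=t^n\bigl(q(E+F)M+(p-q)ME\bigr).
\]
Left multiplication by $E+F$ commutes with right multiplication by $E$. By
(M3), elements of odd degree generate the action of $\fg$ on $\HH$. It follows
that the span of these $I(w)$ is stable under $\fg$, and that $\fg$ acts on it
by commuting operators. In the model (M3), the coefficient of a word
$f_{n_1}\cdots f_{n_r}$ in $I(w)$ is thus symmetric in $n_1,\dots,n_r$. Hence
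$I(w)$ is a shuffle polynomial in the $f_n$, which is (3).

For the factors of $(0011)^\infty$, put $A:=E\otimes1+1\otimes E$ and
$B:=F\otimes1-1\otimes F$. The shuffle formula says that
\begin{equation}\label{tensor}
 L(tA,tB)=L(tE,tF)\otimes L(tE,-tF).
\end{equation}
Let $v_0:=\binom10\otimes\binom10$, $v_1:=Bv_0$, $v_2:=Bv_1$ and $v_3:=Av_2$.
These vectors form a basis, and
\[
 Av_3=-4v_0,\qquad Av_0=Av_1=Bv_2=Bv_3=0 .
\]
So for each $i$ and $k$, just one word of length $k$ in $A,B$ fails to
annihilate $v_i$, and every factor of $(0011)^\infty$ arises in this way. By
\eqref{tensor}, the corresponding $I(w)$ is a polynomial in the values treated
in the previous paragraph.
\end{proof}

\begin{remark}
One entry of \eqref{tensor} is the factorization by which Zagier's conjecture
was proved in \cite[\S11]{BBBL}. For companion factorizations, and for explicit
generating functions of the real values, see \cite{BB}.
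\end{remark}

\begin{corollary}\label{suff}
The $\delta$-values of the strings \eqref{A}--\eqref{D} are polynomials in the
$\zeta(n)$ and the $\delta(n)=\Li_n(\frac12)$.
\end{corollary}

\begin{proof}
Since $\log 2=\delta(1)$, only the last two families in \eqref{A} remain. We
follow \cite{BBBL}. The H\"older convolution gives
\[
 \delta(2,\{1\}^n)=\zeta(n+2)-\sum_{r=1}^{n+2}\delta(r)\,\delta(\{1\}^{n+2-r}),
\]
and the shuffle
\[
 I(1)\,I(1^m01^n)=(m+1)I(1^{m+1}01^n)+(n+1)I(1^m01^{n+1})
\]
then deals with $(\{1\}^m,2,\{1\}^n)$ by induction on $m$. Finally,
\[
 2\delta(1,2n-1)=\sum_{j=1}^{2n-1}(-1)^{j+1}\delta(j)\,\delta(2n-j)
\]
is a shuffle identity: when the products are expanded, the words beginning
with $0$ cancel telescopically. By (M1), all three formulae hold for the lifts.
\end{proof}

\section{The Classification}\label{Sclass}

\begin{theorem}\label{main}
A $\delta$-value of weight $k\ge8$ evaluates if and only if its string is one
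of \eqref{A}--\eqref{D}. There are $k+4$ such strings if $k$ is odd, and $k+5$
if $k$ is even.
\end{theorem}

The proof rests on a calculation of the multiplier $\rho$, which has degree $7$.

\begin{lemma}\label{table}
The words $u$ of length $7$ with $\co\rho u=0$ are the following.
\begin{enumerate}
\item[(a)] The words with at most one $1$.
\item[(b)] The words with at most one $0$.
\item[(c)] The factors of $(01)^\infty$ and of $(0011)^\infty$.
\item[(d)] The words $1001010$, $0101001$, $1001001$, $0110101$, $1010110$ and
$0110110$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\rho=\DD\tau$ and $\DD$ is a derivation,
\begin{equation}\label{rho}
 \co\rho u=\sum_{\substack{u=pvq\\|v|=4}}
 \Bigl(\co{\DD x}v\co\tau{p0q}+\co{\DD y}v\co\tau{p1q}\Bigr).
\end{equation}
The terms of this sum are read off from \eqref{DD} and \eqref{tau}. For example,
\[
 \co\rho{0101000}=2\cdot(-1)+(-2)\cdot3+(-21)\cdot3+7\cdot3=-50 .
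\]
The coefficients of $\rho$ are unchanged by the bar and, the degree being odd,
by reversal. It is therefore enough to consider, up to reversal, the words with
at most three $1$'s. With at most one $1$, every term of \eqref{rho} vanishes.
With two $1$'s there are twelve cases:
\[
\begin{array}{lr@{\qquad}lr@{\qquad}lr@{\qquad}lr}
1100000&-8& 1010000&16& 1001000&-7& 1000100&28\\
1000010&-35& 1000001&14& 0110000&24& 0101000&-50\\
0100100&-63& 0100010&84& 0011000&-23& 0010100&138
\end{array}
\]
With three $1$'s there are nineteen:
\[
\begin{array}{lr@{\qquad}lr@{\qquad}lr@{\qquad}lr}
1110000&8& 1101000&-23& 1100100&-3& 1100010&3\\
1100001&-1& 1011000&22& 1010100&6& 1010010&-6\\
1010001&2& 1001100&0& 1001010&0& 1001001&0\\
1000110&-1& 0111000&-31& 0110100&69& 0110010&3\\
0101100&-72& 0101010&0& 0011100&48&&
\end{array}
\]
The four zeros give the words in (c) and (d).
\end{proof}

\begin{lemma}\label{sparse}
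If $I(w)$ is annihilated by $\fa_2$ and $n\ge6$, then $w$ has none of the factors
\[
 10^n1,\quad 01^n0\quad(n\text{ odd});\qquad\qquad
 010^n1,\quad 01^n01\quad(n\text{ even}).
\]
\end{lemma}

\begin{proof}
Put $e_i:=\ad_x^iy=\sum_r(-1)^r\binom ir x^{i-r}yx^r$. Then $\tau_{i-3}-e_i$
involves only words with at least two $y$'s. Hence, for $i,j\ge3$, the
multiplier $[\tau_{i-3},\tau_{j-3}]\in\fm_2$ agrees with $[e_i,e_j]$ on words
with exactly two $y$'s. Now
\begin{align*}
 \co{[e_3,e_{n-3}]}{10^n1}&=-2 &&(n\text{ odd}),\\
 \co{[e_3,e_{n-2}]}{010^n1}&=3+(n-2)=n+1 &&(n\text{ even}),
\end{align*}
so Theorem~\ref{hered} excludes these two factors. The other two are obtained
from them by the bar and reversal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Sufficiency is Corollary~\ref{suff}. Conversely, let $w$ be a word of length
$k\ge8$ which ends in $1$, and suppose that $I(w)$ evaluates. By
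Lemma~\ref{obstr} and Theorem~\ref{hered}, each factor of $w$ of length $7$ is
listed in Lemma~\ref{table}.

Two consecutive such factors overlap in six letters. The words in (d) begin with
\[
 100101,\quad 010100,\quad 100100,\quad 011010,\quad 101011,\quad 011011
\]
and end with
\[
 001010,\quad 101001,\quad 001001,\quad 110101,\quad 010110,\quad 110110 .
\]
These twelve words are distinct. Each has at least two $0$'s, at least two
$1$'s and an odd window, so none occurs in a word of type (a), (b) or (c). As
$k\ge8$, type (d) cannot occur. Likewise, no word of length $6$ occurs in words
of two different types among (a), (b) and (c). So all the factors of $w$ of
length $7$ have the same type.

If the type is (c), then $w$ has no odd window, and the string is one of
\eqref{B}--\eqref{D} by Example~\ref{even}.

If the type is (a), then consecutive $1$'s in $w$ are separated by at least six
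$0$'s. Either $w=0^{k-1}1$, or $w$ ends in $10^n1$ with $n\ge6$. In the second
case Lemma~\ref{sparse} shows that $n$ is even and that no $0$ precedes this
suffix. No $1$ can precede it either, so $w=10^n1$.

If the type is (b) and $w$ has two $0$'s, then $w$ has a factor $01^n0$ with
$n\ge6$. A letter follows this factor, since $w$ ends in $1$, and that letter
must be $1$. This contradicts Lemma~\ref{sparse}, whatever the parity of $n$.
So $w$ has at most one $0$.

In both of the last two cases the string is in \eqref{A}. In weight $k$ the
families \eqref{A} contain $k+1$ strings, with one more if $k$ is even, and
each of \eqref{B}, \eqref{Cc} and \eqref{D} contains one.
\end{proof}

\begin{example}
In \cite[\S6.3]{BBBL} the sums $\delta(1,2n-1)$ are evaluated, and an
unsuccessful search for a formula for $\delta(1,4)$ is reported. Lemmas
\ref{table} and~\ref{sparse} show that $\delta(1,2n)$ has no evaluation at all
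for $n\ge3$.
\end{example}

\begin{remark}\label{seven}
In weight $7$, Lemma~\ref{table} decides every case except $\delta(2,2,3)$,
$\delta(1,3,3)$ and $\delta(2,1,2,2)$.
\end{remark}

\section{Arbitrary Depth}\label{Sdepth}

\subsection{A Lower Bound}
Read a word $w$ from the left, and cut it each time the letters since the
previous cut complete an odd window. This gives a factorization
\begin{equation}\label{cut}
 w=g_1u_1\,g_2u_2\cdots g_ru_r\,g_{r+1},
\end{equation}
where $u_i$ is the only odd window of $g_iu_i$, and $g_{r+1}$ has none. We call
$(|g_1|,\dots,|g_r|)$ the \emph{gap sequence} of $w$. Let us say that a finite
sequence of integers is \emph{Lyndon} if it is lexicographically greater than
each of its nontrivial cyclic rotations. This is the usual notion for the
reversed order on the integers.

\begin{theorem}\label{lyndon}
If some $d$ consecutive terms of the gap sequence of $w$ form a Lyndon
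sequence, then $I(w)$ has absolute depth at least $d$.
\end{theorem}

\begin{proof}
Renumber the terms as $a=(a_1,\dots,a_d)$, and let $u=g_1u_1\cdots g_du_d$ be
the corresponding factor of $w$. The standard bracketing of a Lyndon word
\cite[Theorem~5.1]{Re} is an iterated commutator of the form
\[
 \eta=\tau_{a_1}\cdots\tau_{a_d}+\sum_{b<a}c_b\,\tau_{b_1}\cdots\tau_{b_d},
\]
where $b$ runs over the lexicographically smaller rearrangements of $a$. By
\eqref{mults}, $\eta\in\fm_d$. We have
\[
 \tau_j=\sum_{i=0}^j(-1)^i\binom ji z^{j-i}\,\tau\,z^i ,
\]
so $\tau_j$ has coefficient zero at every word without an odd window, while
$\co{\tau_{a_i}}{g_iu_i}=\co\tau{u_i}$.

Suppose $b<a$, and let $i$ be the first index with $b_i\ne a_i$. In computing
the coefficient of $u$ in $\tau_{b_1}\cdots\tau_{b_d}$, the polynomial
$\tau_{b_i}$ is paired with a proper prefix of $g_iu_i$. Such a prefix has no
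odd window, so the coefficient is zero. Therefore
$\co\eta u=\prod_i\co\tau{u_i}\ne0$. By Theorem~\ref{hered}, $I(w)$ is not
annihilated by $\fa_d$, and Lemma~\ref{obstr} completes the proof.
\end{proof}

\begin{corollary}
If $(s_1,\dots,s_d)$ is Lyndon and every $s_j\ge4$, then $\delta(s_1,\dots,s_d)$
is irreducible. This applies in particular when $s_1>s_j\ge4$ for all $j>1$.
\end{corollary}

\begin{proof}
The gap sequence is $(s_1-4,\dots,s_d-4)$.
\end{proof}

\subsection{Typical Strings}
The absolute depth of a $\delta$-value is at most its weight. For most strings
this is the right order of magnitude.

\begin{theorem}
Fix $0<\varepsilon<1/12$. As $k\to\infty$, the proportion of $\delta$-values of
weight $k$ whose absolute depth is at most $\varepsilon k$ does not exceed
$12\varepsilon+o(1)$.
\end{theorem}

\begin{proof}
Regard the first $k-1$ letters of $w$ as the beginning of an infinite sequence
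of fair coin tosses, and cut this sequence as in \eqref{cut}. After each cut,
the parities of the successive windows are independent and uniform. Hence the
gaps $a_1,a_2,\dots$ are independent, and each equals $j$ with probability
$2^{-j-1}$. The mean length of $g_iu_i$ is $5$. So with probability $1-o(1)$,
the gap sequence of $w$ begins with $a:=(a_1,\dots,a_r)$, where
$r:=\lfloor k/6\rfloor$.

A given block of $n$ gaps has a given period $p\le n/2$ with probability at
most $2^{-n/2}$. After discarding an event of probability at most
$r^22^{-\varepsilon k}$, we may therefore assume that no suffix of $a$ of length
$n>2\varepsilon k$ has a period $p\le n/2$. In particular, for large $k$ the
rotations of $a$ are distinct, and exactly one of them is Lyndon. Write this
rotation as $vv'$, where $a=v'v$ and $v$ is not empty. The law of $a$ is
invariant under rotation, so the event $|v|\le2\varepsilon k$ has probability at
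most $2\varepsilon k/r=12\varepsilon+o(1)$.

Suppose that $|v|>2\varepsilon k$. Every nonempty prefix of a Lyndon sequence has
the form $\ell^m\ell'$, where $\ell$ is Lyndon, $m\ge1$ and $\ell'$ is a prefix
of $\ell$ \cite{Du}. Apply this to $v$. Then $|\ell|$ is a period of $v$, so
$|\ell|>|v|/2>\varepsilon k$, and Theorem~\ref{lyndon} applies.
\end{proof}

\subsection{Periodic Strings}
The gap sequence of a periodic word is ultimately periodic, so
Theorem~\ref{lyndon} says little about it. A different use of the same
multipliers settles this case.

\begin{theorem}
Let $U$ be a nonempty string. If $U$ is a repetition of $(1)$, $(2)$, $(3,1)$ or
$(1,3)$, then $\delta(\{U\}^n)$ evaluates for every $n$. For every other $U$,
the absolute depth of $\delta(\{U\}^n)$ tends to infinity with $n$.
\end{theorem}

\begin{proof}
The first assertion is contained in Corollary~\ref{suff}. For the second, let
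$p$ be the weight of $U$, and let $(w_i)_{i\in\Z}$ be the word of $U$ repeated
in both directions. Put $c_i:=\co\tau{w_iw_{i+1}w_{i+2}w_{i+3}}$. Define
matrices with rows and columns indexed by $\Z/p\Z$ as follows: $Z$ has ones in
the positions $(i,i+1)$ and zeros elsewhere, $C$ is diagonal with entries $c_i$,
and $T:=CZ^4$.

Let $\eta$ be a polynomial in $z$ and $\tau$, homogeneous of degree $m$ in $x$
and $y$. Row $i$ of the matrix $\eta(Z,T)$ has the entry
$\co\eta{w_i\cdots w_{i+m-1}}$ in column $i+m$, and zeros elsewhere. Indeed,
this holds for $z$ and for $\tau$, and it is preserved by products.

Suppose that $\delta(\{U\}^n)$ has absolute depth at most $d$ for infinitely
many $n$. By Lemma~\ref{obstr} and Theorem~\ref{hered}, all commutators of
length $d+1$ in the matrices $\ad_Z^jT$ vanish. So $Z$ and $T$ generate a
solvable Lie algebra, and by Lie's theorem they have a common eigenvector over
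$\C$. This vector is also an eigenvector of $C=TZ^{-4}$. As an eigenvector of
$Z$ it has no zero coordinate. Hence all the $c_i$ are equal.

If their common value were nonzero, every window would be odd. Then
$w_{i+4}=w_i$, successive windows would be rotations of one another, and by
\eqref{tau} the $c_i$ would take four different values. Thus there is no odd
window, and Example~\ref{even} shows that $U$ is one of the listed strings.
\end{proof}

\section{Open Conjectures}

We have not decided the three values of weight $7$ in Remark~\ref{seven}. A more
serious gap is that $\partial_1$ annihilates every MZV, so that
Theorem~\ref{hered} has no counterpart at $b=1$. Our arguments therefore do not
determine which MZVs evaluate, nor do they prove the converse of duality, even
for motivic lifts. Finally, to transfer our negative results to the real numbers
\eqref{delta} one would need the relevant cases of the period conjecture.

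\end{document}
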